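\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vex}{vex}
\DeclareMathOperator{\cav}{cav}

\title{Volume-optimal branching for multilinear monomials\\ of every degree: the hull relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a trilinear monomial on a nonnegative box, Speakman and Lee found the branching variable and branching point that minimize the total volume of the convex-hull relaxations of the children. We treat $x_1x_2\cdots x_n$ for every $n\ge3$. The variables are always ranked by the ratio of lower bound to upper bound, the smallest ratio being best. The total volume is strictly convex in the branching point, and we give an exact procedure for its minimizer. The minimizer lies between $39\%$ and $50\%$ of the way through the interval, and the midpoint achieves at least $96\%$ of the best volume reduction. For $n=3$ we obtain the sharp lower bound $(\sqrt{105}-3)/16$ on this fraction, which Speakman and Lee left open. When $n$ is part of the input, computing the hull volume is NP-hard, and so is computing the optimal branching point of a prescribed variable.
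\end{abstract}

\section{Introduction}\label{intro}

Spatial branch-and-bound (sBB) solves a factorable optimization problem by breaking its functions into simple terms, convexifying the graph of each term over a box, and subdividing the box to tighten the relaxation (see \cite{McC,SP,BLLMW}). Each subdivision requires two decisions: which variable to split, and where. Products of variables are among the most common terms. Because a factor may be an auxiliary variable, a rule for $x_1\cdots x_n$ applies to any product of $n$ expressions.

Volume was proposed as a way of comparing relaxations by Lee and Morris \cite{LM}; see \cite{LSS18} for a survey. Speakman and Lee \cite{SL17} computed the volume of the convex hull of the graph of $x_1x_2x_3$ over a nonnegative box. In \cite{SL18}, which is the work closest to ours, they used that formula to minimize the sum of the hull volumes of the two children. They showed that the variable with the smallest ratio of lower to upper bound is the best one to split. They also gave a procedure for the best point, proved that the total volume is convex in the point, and proved that the best point is never above the midpoint. Their lower bound on its relative position can be arbitrarily close to $0$. They observed no value below about $0.45$, and asked for a sharper bound.

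Later work on monomials has mostly concerned the volume itself. Speakman and Averkov \cite{SA} rederived the trilinear formula through mixed volumes, and asked whether the volume can be computed for general $n$. Makhoul and Speakman \cite{MS} extended the trilinear formula to mixed-sign boxes. Lee, Skipper and Speakman \cite{LSS26} found a formula for all $n$ when at most one lower bound is positive. Volume has also been used to study branching for products with bounded value \cite{ABP,Bel}. We know of no volume formula for a general nonnegative box when $n\ge4$, and of no extension of the branching rules of \cite{SL18} to that case.

We show that the rules can be established without such a formula. For every $n\geq3$ and every nonnegative box, we prove the following.
\begin{itemize}
\item A variable with a smaller ratio of lower to upper bound is strictly better to split than one with a larger ratio. This holds for every common choice of splitting proportions, and hence also at the optimal points (Theorem~\ref{thm:variable}).
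\item The total volume is strictly convex in the branching point, and a procedure that contains the one in \cite{SL18} finds its minimizer (Theorem~\ref{thm:procedure}).
\item The relative position of the minimizer is between $(\sqrt{17}-1)/8>0.39$ and $1/2$. For $n=3$ it is at least $(\sqrt{105}-3)/16\approx0.4529$, and this is attained (Theorem~\ref{thm:location}).
\item Splitting the best variable at its midpoint gives at least $24/25$ of the best reduction in volume over all variables and points (Corollary~\ref{cor:rule}).
\end{itemize}
Our procedure runs in polynomial time for each fixed $n$. Unless $\mathrm P=\mathrm{NP}$, no procedure does so for variable $n$ and an arbitrary prescribed variable, and no formula for the volume can be evaluated in polynomial time (Theorem~\ref{thm:hard}).

These results bear on software practice. Solvers keep the branching point away from the ends of the interval. Among the default settings reported in \cite{SL18} for \texttt{SCIP}, \texttt{ANTIGONE}, \texttt{BARON} and \texttt{COUENNE}, the most restrictive one confines the relative position to $[0.375,0.625]$. So none of those safeguards excludes the volume-optimal point, whatever the degree. As in \cite{SL18}, our analysis concerns one monomial and one branching step.

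\section{Preliminaries}\label{prelim}

Let $n\ge3$ and $x_i\in[a_i,b_i]$, with $0\le a_i<b_i$ for $i=1,\dots,n$. Nonpositive intervals are covered too, because changing the signs of $x_i$ and of the product preserves volume. Except in \S\ref{hard}, we label the variables so that
\begin{equation}\label{Omega}
\frac{a_1}{b_1}\le\frac{a_2}{b_2}\le\dots\le\frac{a_n}{b_n}.\tag{$\Omega$}
\end{equation}
The hull relaxation is
\[
\Po_h:=\conv\{(f,x)\in\R^{n+1}: f=x_1\cdots x_n,\ x_i\in[a_i,b_i],\ i=1,\dots,n\}.
\]
Put $d_i:=(b_i-a_i)/2$ and $\mu_i:=(b_i+a_i)/(b_i-a_i)$. Then $\mu_i\geq1$, and $\mu_i$ increases strictly with $a_i/b_i$. We use the trilinear volume formula in the form given in \cite{MS}, and only for the statements that are specific to $n=3$.

\begin{theorem}[see {\cite[Theorem 4.1]{SL17}}]\label{thm:known}
For $n=3$, under \eqref{Omega},
\[
\vol(\Po_h)=\tfrac83\,d_1^2d_2^2d_3^2\,(\mu_1+2\mu_2+2\mu_3).
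\]
\end{theorem}

For general $n$ we work with envelopes. Given $\varphi:\{0,1\}^m\to\R$ and $y\in[0,1]^m$, let $\vex\varphi(y)$ and $\cav\varphi(y)$ be the minimum and maximum of $\E\,\varphi(Z)$ over random vectors $Z\in\{0,1\}^m$ with $\E Z=y$. These are the polyhedral convex and concave envelopes of $\varphi$. Define
\[
L(\varphi):=\int_{[0,1]^m}\vex\varphi,\qquad U(\varphi):=\int_{[0,1]^m}\cav\varphi .
\]
For $m=0$, both are the value of the constant $\varphi$. The extreme points of $\Po_h$ lie over the corners of the box (see \cite{Rikun}), so
\begin{equation}\label{eq:vol}
\vol(\Po_h)=\bigl(U(\varphi)-L(\varphi)\bigr)\prod_{i=1}^n(b_i-a_i),\qquad\text{where }\varphi(z)=\prod_{i=1}^n\bigl(a_i+(b_i-a_i)z_i\bigr).
\end{equation}

The next lemma collects standard facts. Part (i) comes from the theory of secondary polytopes (see \cite{DRS}), and (iii) from the known concave envelope of a supermodular function (see \cite{TRX}).

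\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] $L(\varphi)$ is the minimum, over all triangulations of the cube with vertices in $\{0,1\}^m$, of the integral of the piecewise-linear interpolant of $\varphi$. Hence $L$ is concave, positively homogeneous and piecewise linear.
\item[(ii)] $L$ and $U$ are unchanged by permuting coordinates, by replacing $z_j$ with $1-z_j$, and by adding coordinates on which $\varphi$ does not depend. Moreover, $U(-\varphi)=-L(\varphi)$ and $L(\varphi+\chi)\le L(\varphi)+U(\chi)$.
\item[(iii)] If $\varphi$ is a multilinear polynomial with nonnegative coefficients, then $U(\varphi)=\int_0^1\varphi(t,\dots,t)\,dt$.
\end{enumerate}
\end{lemma}

When $g$ is a product of one or more of the factors $a_j+(b_j-a_j)z_j$, we write
\[
p(t):=g(t,\dots,t),\qquad \kappa:=\int_0^1(2t-1)\,p(t)\,dt .
\]
Because $p$ is strictly increasing, $\kappa>0$.

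In \S\ref{point} we study the branching point for a given variable, and in \S\ref{variable} we compare the variables. In \S\ref{hard} we prove the hardness results, and \S\ref{conclusion} lists what remains open. All lemmas are proved in the Appendix.

\section{Branching on a given variable}\label{point}

Fix any variable $x_i$, and abbreviate $a:=a_i$, $b:=b_i$ and $\bar c:=(a+b)/2$. For $0\le l\le u$, let $V(l,u)$ be the hull volume when the interval of $x_i$ is replaced by $[l,u]$. Branching at $c\in[a,b]$ leaves the total volume
\[
T(c):=V(a,c)+V(c,b).
\]
With $(s)_+:=\max\{s,0\}$, define
\[
H_r(l,u):=\frac{(u-l)\,(ru-l)_+}{1+r}.
\]
The following lemma takes the place of a volume formula. Its main content is the inequality $\theta\le1$, which does not depend on $n$.

\begin{lemma}\label{lem:hinge}
There are constants $C_0\in\R$, $C>0$, $0<r_1<\dots<r_K<1$ and $\theta_1,\dots,\theta_K>0$ (possibly $K=0$), depending only on the bounds of the other variables, such that
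\begin{equation}\label{eq:hinge}
V(l,u)=C_0(u^2-l^2)+C\Bigl(\frac{(u-l)^2}{2}+\sum_{k=1}^K\theta_kH_{r_k}(l,u)\Bigr).
\end{equation}
Furthermore, $\theta:=\sum_k\theta_k\le1$.
\end{lemma}

We call the $r_k$ the \emph{breakpoints} of $x_i$. They are the points at which the convex piecewise-linear function $r\mapsto V(r,1)/(1-r)$ changes slope.

\begin{lemma}\label{lem:three}
Let $n=3$, and let $x_j$ and $x_k$, with $j<k$, be the other two variables. If $a_j=0$, then $K=0$. Otherwise $K=1$, $r_1=a_j/b_j$, and $\theta=\mu_j/(\mu_j+2\mu_k)\le1/3$.
\end{lemma}

We can now state the procedure and the theorem that justifies it.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Procedure 1} (output is the optimal branching point for $x_i$).
\begin{enumerate}
\item List $a$, $b$, and those of the numbers $a/r_k$ and $r_kb$ that lie in $(a,b)$, in the order $a=\sigma_0<\sigma_1<\dots<\sigma_N=b$.
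\item For $j=1,\dots,N$, put $\mathcal L_j:=\{k:a/r_k\le\sigma_{j-1}\}$, $\mathcal R_j:=\{k:r_kb\ge\sigma_j\}$, and
\[
q_j:=\frac{a+b+a\sum_{k\in\mathcal L_j}\theta_k+b\sum_{k\in\mathcal R_j}\theta_k}
{2+2\sum_{k\in\mathcal L_j}\frac{\theta_kr_k}{1+r_k}+2\sum_{k\in\mathcal R_j}\frac{\theta_k}{1+r_k}} .
\]
\item For the first $j$ with $q_j\le\sigma_j$, output $\max\{\sigma_{j-1},q_j\}$.
\end{enumerate}}}
\medskip

\begin{theorem}\label{thm:procedure}
For every $n\ge3$ and every variable, $T$ is strictly convex and piecewise quadratic on $[a,b]$. Its unique minimizer $c^*$ is the output of Procedure 1.
\end{theorem}

\begin{proof}
Call $r\in(0,1)$ \emph{left-active} at $c\in(a,b)$ if $r>a/c$, and \emph{right-active} if $r>c/b$. Define
\[
h^L_r(c):=\begin{cases}\frac{2rc}{1+r}-a,&r\text{ left-active},\\0,&\text{otherwise},\end{cases}
\qquad
h^R_r(c):=\begin{cases}\frac{2c}{1+r}-b,&r\text{ right-active},\\0,&\text{otherwise},\end{cases}
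\]
and $h_r:=h_r^L+h_r^R$. Away from $a/r$ and $rb$, the functions $h_r^L$ and $h_r^R$ are the derivatives of $H_r(a,c)$ and $H_r(c,b)$. The terms of $T$ involving $C_0$ add up to a constant. So, by Lemma~\ref{lem:hinge}, $T$ is continuous and piecewise quadratic, and away from the points $\sigma_j$ we have $T'=CF$, where
\begin{equation}\label{eq:F}
F(c):=2c-a-b+\sum_k\theta_kh_{r_k}(c).
\end{equation}

The function $h_r^L$ is zero up to $a/r$, and positive and increasing afterwards. The function $h_r^R$ is negative and increasing before $rb$, and zero afterwards. Both are therefore nondecreasing. Hence $F$ is strictly increasing, and $T$ is strictly convex.

On $(\sigma_{j-1},\sigma_j)$, the left-active and right-active breakpoints are those indexed by $\mathcal L_j$ and $\mathcal R_j$. There $F$ agrees with an increasing affine function whose root is $q_j$. Thus $q_j\le\sigma_j$ exactly when the left limit $F(\sigma_j-)$ is nonnegative, which holds for $j=N$. For the first such $j$, the function $F$ is negative before $\max\{\sigma_{j-1},q_j\}$ and positive after it.
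\end{proof}

By Lemma~\ref{lem:basic}(i), the data $r_k,\theta_k$ can be read off from finitely many linear functions of $r$, one for each triangulation of the $n$-cube. So for fixed $n$, the whole computation takes a bounded number of arithmetic operations and comparisons.

\subsection{Bounds on the position of the optimal point}

Let $\lambda(\theta):=2/(1+\sqrt{9+8\theta})$, the positive root of $2(1+\theta)\lambda^2+\lambda-1$. It decreases with $\theta$, and $\lambda(0)=1/2$.

\begin{theorem}\label{thm:location}\leavevmode
\begin{enumerate}
\item[(i)] We have $\max\{\sqrt{ab},\ a+\lambda(\theta)(b-a)\}\le c^*\le\bar c$. In particular, for all $n\geq3$,
\[
\frac{\sqrt{17}-1}{8}\le\frac{c^*-a}{b-a}\le\frac12 .
\]
\item[(ii)] We have $c^*=\bar c$ if and only if no breakpoint lies in the open interval $(a/\bar c,\ \bar c/b)$.
\item[(iii)] For $n=3$, we have $(c^*-a)/(b-a)\ge(\sqrt{105}-3)/16$, and equality can occur.
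\end{enumerate}
\end{theorem}

\begin{proof}
Note first that $h_r(c)=2c-a-b$ when $r$ is both left-active and right-active.

(i) If $c>\bar c$, then $c/b>a/c$, so every right-active $r$ is left-active. Hence $h_r(c)\ge0$ for all $r$, and $F(c)>0$. If $c<\sqrt{ab}$, then every left-active $r$ is right-active. Hence $h_r(c)\le0$ for all $r$, and $F(c)<0$. This gives $\sqrt{ab}\le c^*\le\bar c$.

Now let $c=a+\lambda(b-a)$ with $0<\lambda<1/2$. Then $h_r(c)\le0$ unless $r$ is left-active and not right-active. In that case $r\le c/b$, so
\[
h_r(c)\le\frac{2c^2}{b+c}-a\le(b-a)\frac{2\lambda^2}{1+\lambda}.
\]
For the second inequality, the function $(c,b)\mapsto2c^2/(b+c)$, extended by $0$ at the origin, is convex and positively homogeneous on $\R^2_+$. It is therefore subadditive, and $(c,b)=(a,a)+(b-a)(\lambda,1)$. Substituting in \eqref{eq:F} gives
\[
\frac{F(c)}{b-a}\le2\lambda-1+\frac{2\theta\lambda^2}{1+\lambda}=\frac{2(1+\theta)\lambda^2+\lambda-1}{1+\lambda},
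\]
which is negative for $\lambda<\lambda(\theta)$. Finally, $\theta\le1$ and $\lambda(1)=(\sqrt{17}-1)/8$.

(ii) Just to the left of $\bar c$, the breakpoint $r_k$ is left-active exactly when $r_k>a/\bar c$, and right-active exactly when $r_k\ge\bar c/b$. Therefore
\[
F(\bar c-)=\sum_{k:\ a/\bar c<r_k<\bar c/b}\theta_k\Bigl(\frac{2r_k\bar c}{1+r_k}-a\Bigr),
\]
and every term is positive. Given (i), we have $c^*=\bar c$ exactly when $F(\bar c-)\le0$, that is, when the sum is empty.

(iii) By Lemma~\ref{lem:three}, $\theta\le1/3$, and $\lambda(1/3)=(\sqrt{105}-3)/16=:r$. Branch on $x_1$ in the box $[0,1]\times[r,1]^2$. The only breakpoint is $r$, and $\theta=1/3$. For $c<r$, we have $F(c)=\frac43(2c-1)<0$. For $c>r$, we have $F(c)=2c-1+\frac{2rc}{3(1+r)}$. This expression vanishes at $c=r$, because $8r^2+3r-3=0$. So $c^*=r$.
\end{proof}

\subsection{The cost of branching at the midpoint}

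Let $\Delta(c):=V(a,b)-T(c)$ be the volume removed by branching at $c$.

\begin{theorem}\label{thm:midpoint}
We have
\[
\Delta(\bar c)\ge\Bigl(1-\frac{\theta^2}{(3+2\theta)^2}\Bigr)\Delta(c^*).
\]
The factor is at least $24/25$ for all $n\geq 3$, and at least $120/121$ for $n=3$.
\end{theorem}

\begin{proof}
If $\theta=0$, then $c^*=\bar c$, so assume $\theta>0$. The right-hand side of \eqref{eq:hinge} is homogeneous in $(l,u)$, so we may take $b-a=1$. Write $c=a+\lambda$, and put
\[
D_r(c):=H_r(a,b)-H_r(a,c)-H_r(c,b),\qquad E_r(c):=\lambda(1-\lambda)+\theta D_r(c).
\]
Then $\Delta=C\sum_k(\theta_k/\theta)E_{r_k}$. It suffices to show, for each $r\in(0,1)$, that $E_r(\bar c)$ is at least the stated factor times $\max_cE_r(c)$. There are three cases.

\paragraph{Case 1: $r\le a/\bar c$.} Here $H_r(a,\bar c)=H_r(\bar c,b)=0$. So $D_r$, and with it $E_r$, is largest at $\bar c$, where it is nonnegative.

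\paragraph{Case 2: $r\ge\bar c/b$.} Dropping the positive-part signs in $H_r(a,c)$ and $H_r(c,b)$ gives $D_r(c)\le\lambda(1-\lambda)$, with equality at $\bar c$. Again $E_r$ is largest at $\bar c$, where it is positive.

\paragraph{Case 3: $a/\bar c<r<\bar c/b$.} Put $t:=r/(1+r)$ and $\eta:=(rb-a)/(1+r)>0$. Dropping $H_r(c,b)$, and the positive-part sign in $H_r(a,c)$, gives $D_r(c)\le(1-\lambda)(\eta+t\lambda)$, with equality at $\bar c$. So, with $\alpha:=1+\theta t$ and $\beta:=\theta\eta$,
\[
E_r(c)\le(1-\lambda)(\alpha\lambda+\beta)\le\frac{(\alpha+\beta)^2}{4\alpha},\qquad E_r(\bar c)=\frac{\alpha+2\beta}{4}.
\]
The ratio of the last quantity to the preceding bound is $1-\beta^2/(\alpha+\beta)^2$.

Since $rb-a\le r$, we have $\eta\le t$. Since $rb-a<1/2$, we have $\eta<(1-t)/2$. Using the first bound when $t\le1/3$ and the second when $t\ge1/3$, we get $\beta/\alpha\le\theta/(3+\theta)$. Equivalently, $\beta/(\alpha+\beta)\le\theta/(3+2\theta)$, as required.

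\medskip
The numerical values follow from $\theta\le1$ and, for $n=3$, from $\theta\le1/3$.
\end{proof}

\subsection{Some examples}

First let $n=3$. For $x_1$, Lemma~\ref{lem:three} gives at most the one breakpoint $a_2/b_2$. The candidates in Procedure 1 are then $a_1b_2/a_2$, $b_1a_2/b_2$ and the minimizers of the quadratic pieces, as in \cite{SL18}. For $x_2$ and $x_3$, the only possible breakpoint is $a_1/b_1\le a/b\le a/\bar c$. So the midpoint is optimal by Theorem~\ref{thm:location}(ii), which is also a result of \cite{SL18}.

The trilinear bound in Theorem~\ref{thm:location}(iii) fails for $n=4$. To see this, we need two values of $V$.

\begin{lemma}\label{lem:four}
Let $n=4$, let the other three variables have interval $[r,1]$ with $0<r<1$, and put $\gamma:=(1-r)^4/120$. Then $V(0,c)=\gamma c^2(23+27r+10r^2)$, and for $r\le c\le1$,
\[
V(c,1)=\gamma(1-c)\bigl((2-19r-23r^2)c+23+19r-2r^2\bigr).
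\]
\end{lemma}

Branch on $x_1$ in the box $[0,1]\times[r,1]^3$. On $[r,1]$, the function $T$ is a quadratic with vertex
\[
\frac{21+38r+21r^2}{2(21+46r+33r^2)}.
\]
For $r=3/7$, the vertex is $84/191$, which exceeds $r$. By convexity, $c^*=84/191<0.44$. So the best lower bound that is valid for all $n$ lies between $0.39$ and $0.44$.

\section{The optimal branching variable}\label{variable}

We compare two variables by cutting their intervals in the same proportions. Let $\pi$ be a partition of $[0,1]$ into finitely many intervals of positive length, at least two in number. Let $T_i(\pi)$ be the total hull volume of the children when $[a_i,b_i]$ is cut according to $\pi$. Ordinary branching is the case of two intervals.

The proof treats the two envelopes separately. The concave envelope favors the variable with the smaller ratio by an explicit amount. Symmetry limits how far the convex envelope can work in the opposite direction. The next lemma compares the two effects.

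\begin{lemma}\label{lem:gap}
If $g$ is a product of one or more of the factors $a_j+(b_j-a_j)z_j$, then $U(g)-L(g)<2\kappa$.
\end{lemma}

\begin{theorem}\label{thm:variable}
Let $n\ge3$. If $a_i/b_i\le a_j/b_j$, then $T_i(\pi)\le T_j(\pi)$ for every $\pi$, with equality only if the two ratios are equal. Consequently, under \eqref{Omega} and with optimal branching points, the total volume is nondecreasing in the index of the branching variable. In particular, $x_1$ is best and $x_n$ is worst.
\end{theorem}

\begin{proof}
Dividing $x_i$ by $d_i$ and $x_j$ by $d_j$ multiplies all volumes by the same constant. So we may assume that the two intervals are $[\mu_i-1,\mu_i+1]$ and $[\mu_j-1,\mu_j+1]$. Put $D:=\mu_j-\mu_i\ge0$. Let $g$ be the product of the other $n-2$ factors, and let $w$ be the product of their interval lengths.

Map $\pi$ affinely onto $[-1,1]$, and write a typical piece as $[e-h,e+h]$. Summing over the pieces,
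\begin{equation}\label{eq:pieces}
\sum h=1,\qquad\sum he=0,\qquad\text{and each piece has }|e|\le1-h .
\end{equation}
Fix a piece. Let $z_1$ be the cube coordinate of the variable that is cut, and $z_2$ that of the other of $x_i,x_j$. Put $s_1:=2z_1-1$ and $s_2:=2z_2-1$. The children for $x_i$ and for $x_j$ are described, respectively, by
\[
\varphi=(\mu_i+e+hs_1)(\mu_j+s_2)\,g,\qquad\varphi'=(\mu_j+e+hs_1)(\mu_i+s_2)\,g .
\]
By \eqref{eq:vol},
\begin{equation}\label{eq:diff}
T_j(\pi)-T_i(\pi)=4w\sum h\bigl(U(\varphi')-U(\varphi)\bigr)-4w\sum h\bigl(L(\varphi')-L(\varphi)\bigr).
\end{equation}
Expand $\varphi=(k_0+k_1s_1+k_2s_2+hs_1s_2)g$, and $\varphi'$ likewise. The coefficients are
\begin{align*}
(k_0,k_1,k_2)&=\bigl((\mu_i+e)\mu_j,\ h\mu_j,\ \mu_i+e\bigr),\\
(k_0',k_1',k_2')&=\bigl(k_0-eD,\ h\mu_i,\ \mu_j+e\bigr).
\end{align*}

\paragraph{The concave envelopes.} Both children are nonnegative boxes, so Lemma~\ref{lem:basic}(iii) applies. It gives $U(\varphi')-U(\varphi)=D\bigl(-e\int_0^1p+(1-h)\kappa\bigr)$. By \eqref{eq:pieces},
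\begin{equation}\label{eq:upper}
\sum h\bigl(U(\varphi')-U(\varphi)\bigr)=D\kappa\sum h(1-h).
\end{equation}

\paragraph{The convex envelopes.} Consider
\[
J(v_1,v_2):=L\bigl((k_0+v_1s_1+v_2s_2+hs_1s_2)\,g\bigr).
\]
By Lemma~\ref{lem:basic}, $J$ is concave. Exchanging $z_1$ and $z_2$ shows that $J(v_1,v_2)=J(v_2,v_1)$. Complementing both of them shows that $J(v_1,v_2)=J(-v_1,-v_2)$. As is usual in majorization arguments, it follows that $J\ge J(k_1',k_2')$ on the convex hull of the points $\pm(k_1',k_2')$ and $\pm(k_2',k_1')$. This convex hull is the rectangle
\[
|v_1+v_2|\le|k_1'+k_2'|,\qquad|v_2-v_1|\le|k_2'-k_1'| .
\]
It contains $(k_1,k_2)$, because $k_1+k_2\ge0$ and
\begin{align*}
(k_1'+k_2')-(k_1+k_2)&=(1-h)D\ge0,\\
(k_2'-k_1')-(k_2-k_1)&=(1+h)D\ge0,\\
(k_2'-k_1')+(k_2-k_1)&=(1-h)(\mu_i+\mu_j)+2e\ge0 .
\end{align*}
The last line uses $\mu_i,\mu_j\ge1$ and \eqref{eq:pieces}. Therefore
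\[
L(\varphi)=J(k_1,k_2)\ge J(k_1',k_2')=L(\varphi'+eDg).
\]
By Lemma~\ref{lem:basic}(ii), $L(\varphi')-L(\varphi)\le U(-eDg)$. The right-hand side equals $|e|D\,U(g)$ if $e\le0$, and $-|e|D\,L(g)$ if $e\ge0$. Since $\sum he=0$, the pieces of each sign contribute half of $\sum h|e|$. Hence
\begin{equation}\label{eq:lower}
\sum h\bigl(L(\varphi')-L(\varphi)\bigr)\le\frac D2\bigl(U(g)-L(g)\bigr)\sum h|e|\le\frac D2\bigl(U(g)-L(g)\bigr)\sum h(1-h).
\end{equation}

\paragraph{Conclusion.} Substituting \eqref{eq:upper} and \eqref{eq:lower} in \eqref{eq:diff} yields
\[
T_j(\pi)-T_i(\pi)\ge2wD\,\bigl(2\kappa-U(g)+L(g)\bigr)\sum h(1-h).
\]
By Lemma~\ref{lem:gap}, this is nonnegative, and it is positive if $D>0$. For the statement about optimal points, take $\pi$ to be the optimal two-way split for $x_j$.
\end{proof}

Theorems \ref{thm:midpoint} and \ref{thm:variable} together give a rule that requires no volume computation.

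\begin{corollary}\label{cor:rule}
For every $n\ge3$, branching at the midpoint of a variable with the smallest ratio $a_i/b_i$ removes at least $24/25$ of the volume removed by the best choice of variable and point.
\end{corollary}

\section{Hardness when the degree is not fixed}\label{hard}

In this section, $n$ and the rational bounds form the input, and we do not assume \eqref{Omega}. We branch on a prescribed variable $x_1$. Let $g$ be the product of the other factors, and put $\varphi_r:=(r(1-z_1)+z_1)\,g$. By \eqref{eq:vol} and Lemma~\ref{lem:basic}(iii), the breakpoints of $x_1$ are the points of $(0,1)$ at which $r\mapsto L(\varphi_r)$ changes slope. We need two lemmas.

\begin{lemma}\label{lem:circuit}\leavevmode
\begin{enumerate}
\item[(i)] If $r$ is a breakpoint, then there is an integer vector $\nu$, indexed by $\{0,1\}^n$, with at most $n+2$ nonzero entries and $\|\nu\|_1\le(n+2)!$, such that
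\[
\sum_z\nu_z\varphi_r(z)=0\qquad\text{and}\qquad\sum_{z:\,z_1=1}\nu_zg(z)\ne0 .
\]
\item[(ii)] If an open interval $I\subset(0,1)$ contains no breakpoint, then $r\mapsto\vex\varphi_r(y)$ is affine on $I$ for every $y\in[0,1]^n$.
\end{enumerate}
\end{lemma}

Call an integer polynomial \emph{small} if it has at most $n+2$ terms, has degree at most $n$ in each variable, and has coefficients whose absolute values sum to at most $(n+2)!$. The next lemma combines Kronecker substitution with the Vandermonde argument familiar from sparse interpolation (see \cite{BT}).

\begin{lemma}\label{lem:generic}
In time polynomial in $n$ and $\ell$, we can compute integers $Q_1,\dots,Q_\ell\ge2$ at which no nonzero small polynomial in $\ell$ variables vanishes.
\end{lemma}

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether the midpoint is the optimal branching point of a prescribed variable. Computing $\vol(\Po_h)$ exactly is NP-hard under Turing reductions. Both statements hold for boxes with positive bounds.
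\end{theorem}

\begin{proof}
We reduce from \textsc{Exact Cover}, which is NP-complete \cite{Karp}: given a $0/1$ matrix $B$ with $q$ columns, is there a $0/1$ vector $v$ with $Bv=\mathbf 1$? Let
\[
A:=\begin{pmatrix}B&0\\I&I\end{pmatrix},
\]
with $\ell$ rows and with columns $A_1,\dots,A_{2q}$. The lower block forces every solution of $A\zeta=\mathbf 1$ in $\{-1,0,1\}^{2q}$ to be a $0/1$ vector. So such a solution exists exactly when there is an exact cover.

Let $n:=2q+3$, take $Q$ from Lemma~\ref{lem:generic}, and write $Q^v:=\prod_kQ_k^{v_k}$. Put
\[
R:=(Q^{\mathbf 1})^n,\qquad M:=2(n+2)!\,R,\qquad\varepsilon:=M^{-3},\qquad\tau:=M^{-4}.
\]
The box, which has polynomial encoding length, is
\[
x_1\in[1,(1+\varepsilon)^2],\quad x_2\in[1,(1+\varepsilon)Q^{\mathbf 1}],\quad x_3\in[1,1+\tau],\quad x_{3+j}\in[1,Q^{A_j}]\ \ (j=1,\dots,2q).
\]
Write $z=(z_1,z_2,z_3,z')$, $\mathbf e(z):=z_2\mathbf 1+Az'$ and $t:=1/r$. The entries of $\mathbf e(z)$ are at most $n$, and
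\[
t\,\varphi_r(z)=t^{z_1}(1+\varepsilon)^{z_2}(1+\tau)^{z_3}Q^{\mathbf e(z)} .
\]
Let $I$ be the interval $(a/\bar c,\bar c/b)$ for $x_1$. Here $\bar c=1+\varepsilon+\varepsilon^2/2$. So $I$ contains $1/(1+\varepsilon)$, and $|t-1-\varepsilon|<\varepsilon^2/2$ for all $r\in I$.

We claim that $I$ contains a breakpoint if and only if there is an exact cover. The first statement then follows from Theorem~\ref{thm:location}(ii). The second follows too, because three volume computations decide whether the convex function $V(r,1)/(1-r)$ is affine on $I$: evaluate it at the ends and the center of $I$.

\paragraph{Case 1: there is an exact cover.} Let $A\zeta=\mathbf 1$ with $\zeta\in\{0,1\}^{2q}$. Consider the face of the cube on which $z'_j=0$ whenever $\zeta_j=0$, and let $y$ be its center. For a vertex $z$ of this face, let $\bar z$ be the opposite vertex of the face.

The function $\log\varphi_r$ is affine. So $\Gamma:=\sqrt{\varphi_r(z)\varphi_r(\bar z)}$ does not depend on $z$, and it is smooth in $r$. Put $\delta(z):=|\log\varphi_r(z)-\log\varphi_r(\bar z)|$ and $\delta^*:=\min_z\delta(z)$. Then
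\[
\vex\varphi_r(y)=\Gamma\cosh(\delta^*/2).
\]
Indeed, a minimizing pair $z,\bar z$ gives ``$\le$''. For ``$\ge$'', take the line meeting the graph of $\exp$ at $\log\Gamma\pm\delta^*/2$ (the tangent if $\delta^*=0$). No vertex has $\log\varphi_r$ strictly between these two points. So the line, composed with $\log\varphi_r$, is an affine minorant of $\varphi_r$ on the vertices of the face.

Let $r\in I$. If $Q^{\mathbf e(z)}\ne Q^{\mathbf e(\bar z)}$, then these are distinct integers in $[1,R]$, and so $\delta(z)\ge\log(1+1/R)-4\varepsilon>\tau$. Otherwise,
\[
\delta(z)=|\pm\log t\pm\log(1+\varepsilon)\pm\log(1+\tau)| .
\]
Up to a global sign, all sign patterns occur: take $z_2=1$ and $z'=0$, with $z_1$ and $z_3$ arbitrary. Hence
\[
\delta^*=\log(1+\tau)-|\log t-\log(1+\varepsilon)|>0 .
\]
So $\vex\varphi_r(y)$ is not differentiable at $r=1/(1+\varepsilon)$. By Lemma~\ref{lem:circuit}(ii), $I$ contains a breakpoint.

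\paragraph{Case 2: there is no exact cover.} Then no value of $\mathbf e(z)$ occurs both with $z_2=0$ and with $z_2=1$. Suppose that $r\in I$ is a breakpoint, and take $\nu$ from Lemma~\ref{lem:circuit}(i). For $i,j,k\in\{0,1\}$, define the integer
\[
P_{ijk}:=\sum_{z:\,(z_1,z_2,z_3)=(i,j,k)}\nu_zQ^{\mathbf e(z)},
\]
and let a dot denote summation over an index. Then $\sum|P_{ijk}|\le M/2$ and
\begin{equation}\label{eq:circ}
\sum_{i,j,k}t^i(1+\varepsilon)^j(1+\tau)^kP_{ijk}=0 .
\end{equation}
Each of $P_{\cdot\cdot\cdot}$, $P_{1\cdot\cdot}$ and $P_{\cdot\cdot1}$ is the value of a small polynomial at $Q$. If one of them is zero, then that polynomial vanishes identically. Its parts with $j=0$ and $j=1$ share no monomial, so they vanish separately.

The multipliers in \eqref{eq:circ} lie in $[1,1+4\varepsilon]$, so $|P_{\cdot\cdot\cdot}|\le2\varepsilon M<1$. Hence $P_{\cdot j\cdot}=0$ for $j=0,1$, and \eqref{eq:circ} becomes
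\begin{equation}\label{eq:circ2}
\sum_{i,j,k}(1+\varepsilon)^j\bigl(i(t-1)+k\tau+ik(t-1)\tau\bigr)P_{ijk}=0 .
\end{equation}
The multiplier of $P_{ijk}$ here differs from $i\varepsilon+k\tau$ by at most $4\varepsilon^2$. Dividing by $\tau$, we obtain
\[
|MP_{1\cdot\cdot}+P_{\cdot\cdot1}|\le2\varepsilon^2M/\tau=2/M<1 .
\]
Since $|P_{\cdot\cdot1}|\le M/2$, both $P_{1\cdot\cdot}$ and $P_{\cdot\cdot1}$ are zero. Hence $P_{1j\cdot}=P_{\cdot j1}=0$ for $j=0,1$. Now \eqref{eq:circ2} reduces to $\sum_j(1+\varepsilon)^jP_{1j1}=0$. But then
\[
\sum_{z:\,z_1=1}\nu_zg(z)=\sum_j(1+\varepsilon)^j\bigl(P_{1j\cdot}+\tau P_{1j1}\bigr)=0,
\]
which contradicts the choice of $\nu$.
\end{proof}

\section{Concluding remarks and future work}\label{conclusion}

For a multilinear monomial of any degree on a nonnegative box, the volume-optimal branching variable is one with the smallest ratio of lower to upper bound. Its optimal branching point is at or slightly below the midpoint, and using the midpoint loses at most $4\%$ of the available reduction. These conclusions hold even though the volumes being compared are NP-hard to compute.

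Several questions remain. Our lower bound on the position of the optimal point is sharp for $n=3$, but the best bound valid for all $n$ is located only between $(\sqrt{17}-1)/8$ and $84/191$. We do not claim that the factors in Theorem~\ref{thm:midpoint} are sharp. The variable used in the proof of Theorem~\ref{thm:hard} does not have the smallest ratio, so the complexity of finding the optimal point of the \emph{best} variable is open. Finally, we have not treated intervals with zero in their interior, or relaxations obtained by iterating the McCormick inequalities.

\section*{Appendix: proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Every interpolant is at least $\vex\varphi$. Equality holds everywhere for a triangulation that refines the subdivision of the cube into the domains of linearity of $\vex\varphi$.

(ii) The invariances and the identity are immediate from the definitions. For the inequality, a vector $Z$ that attains $\vex\varphi(y)$ shows that $\vex(\varphi+\chi)(y)\le\vex\varphi(y)+\cav\chi(y)$.

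(iii) For nonempty $S$, we have $\E\prod_{j\in S}Z_j\le\min_{j\in S}y_j$. Equality holds for all $S$ at once if $Z_j$ is the indicator of the event $\{\xi\le y_j\}$, for a single uniform $\xi\in[0,1]$. The integral of $\min_{j\in S}y_j$ is $1/(|S|+1)=\int_0^1t^{|S|}\,dt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hinge}]
Let $g$ be the product of the other $m=n-1$ factors, and let $w$ be the product of their interval lengths. Write $z_0$ for the coordinate of the branching variable, and put $\varphi_{l,u}:=(l(1-z_0)+uz_0)g$. By \eqref{eq:vol}, $V(l,u)=w(u-l)G(l,u)$, where $G(l,u):=U(\varphi_{l,u})-L(\varphi_{l,u})$.

Call $\beta-\alpha$ the \emph{tilt} of the linear form $\alpha l+\beta u$. By Lemma~\ref{lem:basic}(iii),
\[
U(\varphi_{l,u})=l\int_0^1(1-t)p(t)\,dt+u\int_0^1tp(t)\,dt,
\]
which has tilt $\kappa$. By Lemma~\ref{lem:basic}(i), $G$ is convex, positively homogeneous and piecewise linear. So for $0\le l\le u$ we can write
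\[
G(l,u)=C_0'(u+l)+\frac{C'}2(u-l)+\sum_k\gamma_k(r_ku-l)_+,\qquad\gamma_k>0,\quad0<r_k<1 .
\]
The piece next to the ray $l=u$ has tilt $C'$. The piece next to the ray $l=0$ has tilt $C'+\sum_k\gamma_k(1+r_k)$. We show that the first tilt is at least $\kappa$, and that the second is at most $2\kappa$. The lemma then follows with $C_0=wC_0'$, $C=wC'$ and $\theta_k=\gamma_k(1+r_k)/C'$.

\paragraph{The piece next to $l=u$.} The function $L(\varphi_{l,u})$ is concave and symmetric in $(l,u)$. So its value does not decrease when both $l$ and $u$ are replaced by $(l+u)/2$. Its piece next to $l=u$ therefore has nonpositive tilt, which gives $C'\ge\kappa$.

\paragraph{The piece next to $l=0$.} Let $\psi:=\vex g$. It is nondecreasing in each coordinate: $g$ is nondecreasing, and we can lower the mean of a coordinate of $Z$ by resetting that coordinate to $0$ at random. For $\xi\in(0,1)$ and $y\in[0,1]^m$, define
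\[
y^1_j:=\max\Bigl\{0,\frac{y_j-1+\xi}{\xi}\Bigr\},\qquad y_j^0:=\min\Bigl\{1,\frac{y_j}{1-\xi}\Bigr\}.
\]
Then $\xi y^1+(1-\xi)y^0=y$, and so
\[
\vex\varphi_{l,u}(\xi,y)\le l(1-\xi)\psi(y^0)+u\,\xi\,\psi(y^1).
\]
Equality holds for $l=0$. Indeed, any $(Z_0,Z)$ with mean $(\xi,y)$ satisfies $\E[Z\mid Z_0=1]\ge y^1$, and hence $\E[Z_0g(Z)]\ge\xi\psi(y^1)$.

Integrating gives $L(\varphi_{l,u})\le\alpha_0l+\beta_0u$, with equality for $l=0$, where
\[
\alpha_0:=\iint(1-\xi)\psi(y^0)\,dy\,d\xi,\qquad\beta_0:=\iint\xi\,\psi(y^1)\,dy\,d\xi .
\]
So the piece of $L(\varphi_{l,u})$ next to $l=0$ is $\alpha l+\beta_0u$ for some $\alpha\le\alpha_0$. It remains to prove that $\alpha_0-\beta_0\le\kappa$.

Fix $\xi$, and let $y$ be uniform. The coordinates of $y^1$ are independent; each is $0$ with probability $1-\xi$, and is otherwise uniform on $[0,1]$. The coordinates of $y^0$ are independent; each is $1$ with probability $\xi$, and is otherwise uniform. For a set $S$ of coordinates, let $g_S$ be the product of the factors in $S$, and put
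\[
a^S:=\prod_{j\notin S}a_j,\qquad b^S:=\prod_{j\notin S}b_j,\qquad\omega_S:=\int_0^1\xi^{|S|+1}(1-\xi)^{m-|S|}\,d\xi .
\]
On the face where the coordinates outside $S$ are all $0$, we have $\psi=a^S\vex g_S$. Where they are all $1$, we have $\psi=b^S\vex g_S$. Conditioning on the set $S$ of uniform coordinates, and replacing $\xi$ by $1-\xi$ in the case of $\alpha_0$, we find
\begin{equation}\label{eq:faces}
\beta_0=\sum_S\omega_Sa^SL(g_S),\qquad\alpha_0=\sum_S\omega_Sb^SL(g_S).
\end{equation}
Because $b^S\ge a^S$ and $L\le U$,
\[
\alpha_0-\beta_0\le\sum_S\omega_S(b^S-a^S)\,U(g_S).
\]
Now use $U(g_S)=\int_0^1g_S(t,\dots,t)\,dt$, and recognize each sum over $S$ as an expanded product:
\begin{align*}
\sum_S\omega_Sa^SU(g_S)&=\int_0^1\!\!\int_0^1\xi\,p(\xi t)\,dt\,d\xi=\int_0^1(1-v)\,p(v)\,dv,\\
\sum_S\omega_Sb^SU(g_S)&=\int_0^1\!\!\int_0^1\xi\,p(1-\xi+\xi t)\,dt\,d\xi=\int_0^1v\,p(v)\,dv .
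\end{align*}
The difference of these two quantities is $\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Put $d:=(u-l)/2$, $s:=(u+l)/2$ and $r:=a_j/b_j$. In Theorem~\ref{thm:known}, the smallest $\mu$ has coefficient $1$ and the other two have coefficient $2$. Hence
\begin{align*}
V(l,u)&=\tfrac83d_j^2d_k^2\bigl(2sd+2d^2(\mu_j+\mu_k)-\min\{sd,d^2\mu_j\}\bigr)\\
&=\tfrac83d_j^2d_k^2\bigl(2sd+d^2(\mu_j+2\mu_k)+d\,(d\mu_j-s)_+\bigr).
\end{align*}
Since $d\mu_j-s=\mu_j(ru-l)/(1+r)$, this equals
\[
\tfrac43d_j^2d_k^2\Bigl(u^2-l^2+(\mu_j+2\mu_k)\frac{(u-l)^2}{2}+\mu_jH_r(l,u)\Bigr).
\]
Compare with \eqref{eq:hinge}, noting that $H_0=0$ and $\mu_j\le\mu_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
For $s$ variables on $[r,1]$, the product is $r^{s-|z|}$, where $|z|:=\sum_jz_j$. Its convex envelope at $y$ is the piecewise-linear interpolant of $k\mapsto r^{s-k}$, evaluated at $\sum_jy_j$ (see \cite{TRX}). Indeed, Jensen's inequality gives this as a lower bound. It is attained by any $Z$ with mean $y$ for which $|Z|$ takes at most two consecutive values. Such a $Z$ exists, because the slabs $k\le\sum_jy_j\le k+1$ of the cube are integral polytopes.

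The integral of this envelope is $I_s=\E\,r^{s-\lfloor\xi_0+\dots+\xi_s\rfloor}$, with independent uniform $\xi_j\in[0,1]$. The distribution of $\lfloor\xi_0+\dots+\xi_s\rfloor$ is given by the Eulerian numbers, so $I_0=1$ and
\begin{gather*}
I_1=\frac{1+r}2,\qquad I_2=\frac{1+4r+r^2}6,\qquad I_3=\frac{1+11r+11r^2+r^3}{24},\\
I_4=\frac{1+26r+66r^2+26r^3+r^4}{120}.
\end{gather*}
We use the notation from the proof of Lemma~\ref{lem:hinge}. By \eqref{eq:faces},
\[
L(\varphi_{0,1})=\sum_{s=0}^3\frac{s+1}{20}\,r^{3-s}I_s=\frac{1+14r+29r^2+16r^3}{120}.
\]

Next, given $(\xi,y)$, choose $Z\in\{0,1\}^3$ with mean $y$ and $|Z|\in\{k,k+1\}$. Choose $Z_0$ with mean $\xi$ so that the event $\{Z_0=1,\,|Z|=k+1\}$ has least probability. Then $Z_0+|Z|$ also takes at most two consecutive values. So $(Z_0,Z)$ attains $\vex\varphi_{c,1}(\xi,y)$ both for $c=1$ and for $c=r$. By concavity in $c$, it does so for all $c\in[r,1]$. Thus $L(\varphi_{c,1})$ is affine on $[r,1]$, with end values $I_4$ and $I_3$:
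\[
L(\varphi_{c,1})=\frac{(4+33r+22r^2+r^3)c+1+22r+33r^2+4r^3}{120}.
\]
Finally,
\[
U(\varphi_{l,u})=\frac{(1+2r+3r^2+4r^3)\,l+(4+3r+2r^2+r^3)\,u}{20}.
\]
Substituting in $V(l,u)=(1-r)^3(u-l)\bigl(U(\varphi_{l,u})-L(\varphi_{l,u})\bigr)$ gives both formulae.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Write $g=\sum_Sc_Sz^S$, where $z^S:=\prod_{j\in S}z_j$. All $c_S$ are nonnegative, and the top coefficient is positive. By Lemma~\ref{lem:basic}(i), $L(g)\ge\sum_Sc_SL(z^S)$. Using Lemma~\ref{lem:basic}(iii), and writing $k=|S|$, we get
\[
2\kappa-U(g)+L(g)\ge\sum_Sc_S\Bigl(\frac{2k}{(k+1)(k+2)}-\frac1{k+1}+L(z^S)\Bigr).
\]
The bracket is $0$ for $k=0$, and $1/3$ for $k=1$. For $k\ge2$ it equals $\frac{k-2}{(k+1)(k+2)}+L(z^S)$. This is positive, because $\vex z^S(y)\ge(\sum_{j\in S}y_j-k+1)_+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
(i) Let $\chi:=(1-z_1)g$, the derivative of $\varphi_r$ with respect to $r$. At a breakpoint, two triangulations attain the minimum in Lemma~\ref{lem:basic}(i) with different slopes. Their interpolants of $\varphi_r$ both equal $\vex\varphi_r$ everywhere, while their interpolants of $\chi$ differ at some point $y$. This gives two distributions with mean $y$, both attaining $\vex\varphi_r(y)$, under which $\chi$ has different expectations.

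Take an affine minorant of $\vex\varphi_r$ that is tight at $y$. Both distributions are supported on the set $\mathcal Z$ of vertices at which this minorant equals $\varphi_r$. Their difference is an affine dependence on $\mathcal Z$ that is not orthogonal to $\chi$. Affine dependences are spanned by those of minimal support, so some minimal dependence $\nu$ on $\mathcal Z$ is not orthogonal to $\chi$. It has at most $n+2$ nonzero entries. By Cramer's rule, these can be taken to be integers of absolute value at most $(n+1)!$.

Since $\varphi_r$ is affine on $\mathcal Z$, we have $\sum_z\nu_z\varphi_r(z)=0$. Therefore $\sum_{z:\,z_1=1}\nu_zg(z)=-r\sum_z\nu_z\chi(z)\ne0$.

(ii) For $r',r''\in I$ and $r=(r'+r'')/2$, the function $2\vex\varphi_r-\vex\varphi_{r'}-\vex\varphi_{r''}$ is nonnegative and continuous on the cube, and its integral is zero. So it vanishes everywhere. Since $\vex\varphi_r(y)$ is continuous in $r$, it is affine on $I$.
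\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Put $Y:=2(n+2)!\,(n+1)^{\ell(n+1)}$. Let $Q_i$ be the remainder of $(1+Y)^{(n+1)^{i-1}}$ modulo $Y^{n+2}$. Repeated squaring computes it in polynomial time.

Let $P=\sum_v\nu_vX^v$ be a nonzero small polynomial, and put $N_v:=\sum_iv_i(n+1)^{i-1}$. These integers are distinct and less than $(n+1)^\ell$. Modulo $Y^{n+2}$,
\[
P(Q)\equiv\sum_v\nu_v(1+Y)^{N_v}\equiv\sum_{k=0}^{n+1}m_kY^k,\qquad\text{where }m_k:=\sum_v\nu_v\binom{N_v}k .
\]
The polynomials $\binom{N}{0},\dots,\binom N{n+1}$ in $N$ span all polynomials of degree at most $n+1$, and there are at most $n+2$ points $N_v$. So not all $m_k$ are zero. Also, $|m_k|<Y$ for every $k$. For the least $k$ with $m_k\ne0$, it follows that $P(Q)\not\equiv0\pmod{Y^{k+1}}$. Thus $P(Q)\ne0$. Taking $P=X_i$ and $P=X_i-1$ shows that $Q_i\ge2$.
\end{proof}

\end{document}
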